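\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cU}{\mathcal U}
\newcommand{\wU}{\widehat{\mathcal U}}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathrm F}
\newcommand{\bF}{\overline{\mathrm F}}
\newcommand{\bad}{\overline{\mathrm{ad}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osp}{osp}
\DeclareMathOperator{\oo}{o}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
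\newtheorem*{rem}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Crystal limits and annihilators of Verma modules]
{Crystal limits and the annihilators of $\cU_q(\osp(1,2l))$-Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In~\cite{la}, E.~Lanzmann proved that the annihilator of a Verma module over
the quantized enveloping algebra of $\osp(1,2l)$, taken in the sum of its two
locally finite parts, is generated by its intersection with the sum of the
centre and the anticentre. His argument rests on the separation theorem and
the annihilation theorem of Joseph and Letzter. We give a short proof which
assumes neither and yields both. No determinant has to be factorized, because
the Parthasarathy--Ranga Rao--Varadarajan matrix becomes diagonal at
$q=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Duflo showed that Verma modules over a complex semisimple Lie algebra have
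centrally generated annihilators. For the superalgebra $\osp(1,2l)$ there are
exceptions. Gorelik and Lanzmann determined them in~\cite{gl}, and showed
in~\cite{gl2} that they disappear when the anticentre is added to the centre.
The main theorem of~\cite{la} is the quantum counterpart of these two results.
It concerns an algebra $\bU\simeq\cU_{-q}(\osp(1,2l))$, obtained from
$\cU=\cU_{\sqrt q}(\oo(2l+1))$ by a change of signs which goes back to
Zhang~\cite{zh}. We give here a simpler proof of all three assertions of that
theorem, for every highest weight (Theorem~\ref{main}).

The proof in~\cite{la} draws on three substantial results about $\cU$. The
first is the separation theorem for the locally finite part $\F(\cU)$
\cite{jl1}. The second says that the locally finite endomorphisms of a Verma
module form a domain. The third, which carries most of the difficulty, is the
annihilation theorem of Joseph and Letzter for $\F(\cU)$. It is proved in
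\cite{jl2}, and in the books \cite{jo,vy}, by factorizing both the Shapovalov
and the Parthasarathy--Ranga Rao--Varadarajan (PRV) determinants and comparing
their zeros. Backelin and Kremnizer~\cite{bk} found another route, through
quantum differential operators at roots of unity.

We assume none of these three results, and no lemma of~\cite{la}. Besides the
basic properties of $\cU$, we quote the Peter--Weyl decomposition of $\F(\cU)$
and the basic theorems on crystal bases. Both already serve in \cite{ba,vy} to
prove the separation theorem, before annihilators are considered. Our argument
has two steps.

First, the entries of the PRV matrix are traces of intertwiners. At $q=\infty$
such a trace counts fixed points in a crystal, and the tensor product rule
shows that there is one fixed point for each diagonal entry and none for the
others. So the matrix is invertible whenever the degree in $q$ of the
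$\rho$-shifted highest weight is antidominant.

Second, conjugation by a generator $F_i$ is diagonalizable, with powers of $q$
as eigenvalues. It follows that the annihilator of a Verma module depends only
on the Weyl group orbit of its highest weight, and every orbit contains a
weight covered by the first step. The same fact settles the two questions of
parity which arise in passing from $\cU$ to $\bU$.

Several ideas are borrowed. The matrix comes from~\cite{prv}, and its use for
annihilators from~\cite{jl2}. Proving the separation theorem with crystals is
the idea of Baumann~\cite{ba}. Traces of intertwiners and their leading terms
are studied in \cite{ek,bal}. The interpolation of conjugation by powers of a
root vector is due to Mathieu~\cite{ma}, and was quantized by
Pedersen~\cite{pe}. The sign twist, and the use of the spinorial central
element in the last assertion of the theorem, follow~\cite{la}. What appears
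to be new is the fixed point Lemma~\ref{fixed}, and its use, together with
degrees in $q$, in place of the determinant formulas.

Section~\ref{back} states the results we quote. Sections~\ref{limit}
and~\ref{conj} carry out the two steps. Section~\ref{super} describes the
locally finite parts of $\bU$, and Section~\ref{last} contains the main
theorem.

\section{Background}\label{back}

\subsection{Notations}
Let $\beta_1,\dots,\beta_l$ be an orthonormal basis of a Euclidean space, and
put
\[
\beta_{l+1}:=0,\qquad \alpha_i:=\beta_i-\beta_{i+1},\qquad
w_i:=\beta_1+\dots+\beta_i .
\]
The $\alpha_i$ are the simple roots of $\oo(2l+1)$. The root lattice is
$Q=\bigoplus\Z\beta_i$, and the fundamental weights are
$w_1,\dots,w_{l-1},w_l/2$. We write $P$ for the weight lattice, $P^+$ for the
dominant weights, $W$ for the Weyl group, and $\rho$ for half the sum of the
positive roots.\footnote{The factor $1/2$ is missing from the definition of
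$\rho$ in the arXiv text of~\cite{la}, but the computations there use the
half-sum.} Set $\langle\mu,\alpha\rangle:=2(\mu,\alpha)/(\alpha,\alpha)$, and
write $\mu\le\lambda$ if $\lambda-\mu\in\sum\N\alpha_i$.

The ground field is $k=\C(\sqrt q)$, with $q$ an indeterminate, and
$q_i:=q^{(\alpha_i,\alpha_i)/2}=q^{(\rho,\alpha_i)}$. Let
$\deg:k^\times\to\frac12\Z$ be the degree in $q$. The functions regular at
$q=\infty$, that is $0$ and the elements of degree $\le0$, form a local ring
$\cO$. We denote its maximal ideal by $\fp$.

\subsection{The algebra $\cU$}
This is the $k$-algebra with generators $E_i,F_i$ $(1\le i\le l)$ and $K_\mu$
$(\mu\in Q)$, and relations $K_0=1$, $K_\mu K_{\nu}=K_{\mu+\nu}$,
\begin{gather*}
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad
K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\\
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}
\qquad(K_i:=K_{\alpha_i}),
\end{gather*}
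together with the quantum Serre relations. It is a domain~\cite{dk}. It has a
triangular decomposition $\cU^-\otimes\cU^o\otimes\cU^+$, which defines the
Harish-Chandra projection $\Upsilon:\cU\to\cU^o$. The $K_\mu$ are group-like,
$\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and
$\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. Thus $\ad K_\mu$ is conjugation
by $K_\mu$, and
\begin{equation}\label{ad}
(\ad E_i)u=E_iu-K_iuK_i^{-1}E_i,\qquad(\ad F_i)u=(F_iu-uF_i)K_i.
\end{equation}
The invariants of this action form the centre $\cZ$ of $\cU$. A finite
dimensional module with weights in $P$ is a direct sum of simple modules
$V(\lambda)$, $\lambda\in P^+$.

For a character $\Lambda:\cU^o\to k$, let $M(\Lambda)$ be the Verma module. It
is free over $\cU^-$ on its highest weight vector $v_\Lambda$. The coefficient
of $v_\Lambda$ in $uv_\Lambda$ is $\Lambda(\Upsilon u)$. In particular
$z\in\cZ$ acts by the scalar $\Lambda(\Upsilon z)$, and
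$\Upsilon(zu)=\Upsilon(z)\Upsilon(u)$ for all $u$. Define a homomorphism
$\Lambda^\rho:Q\to k^\times$ and the translated action of $W$ by
\[
\Lambda^\rho(\mu):=q^{(\rho,\mu)}\Lambda(K_\mu),\qquad
(w.\Lambda)^\rho:=\Lambda^\rho\circ w^{-1}.
\]

An element $u$ of weight $\nu$ has parity $|u|:=(\nu,w_l)\bmod2$, so the only
odd generators are $E_l$ and $F_l$. Choosing a parity for $v_\Lambda$ gives a
$\Z_2$-gradation $M(\Lambda)=M(\Lambda)_{|0}\oplus M(\Lambda)_{|1}$.

\subsection{The locally finite part}\label{PW}
Let $\F(\cU)$ be the sum of the finite dimensional $\ad$-submodules of $\cU$.
For $\mu\in P$ put
\[
t^\mu:=q^{-2(\rho,\mu)}K_{-2\mu}.
\]
For $a\in\End_kV(\lambda)$, let $\tr_\mu(a)$ be the trace of the diagonal block
of $a$ on the weight space $V(\lambda)_\mu$. The Peter--Weyl decomposition
(\cite{jl1}, \cite{ca}, \cite[7.1]{jo}) is the following statement.

\smallskip
\emph{There are isomorphisms of $\cU$-modules
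$J_\lambda:\End_kV(\lambda)\to(\ad\cU)K_{-2\lambda}$ such that}
\begin{equation}\label{pw}
\F(\cU)=\bigoplus_{\lambda\in P^+}J_\lambda\bigl(\End_kV(\lambda)\bigr),
\qquad
\Upsilon J_\lambda(a)=\sum_{\mu\le\lambda}\tr_\mu(a)\,t^\mu .
\end{equation}

To fix conventions: $J_\lambda$ is defined by
$\kappa(u,J_\lambda(a))=\tr(uaK_{-2\rho})$ for all $u\in\cU$, where $\kappa$ is
the Rosso form of \cite[6.20--6.22]{ja}. The second formula in \eqref{pw} is
the case $u=K_\gamma$ of this definition, because
$\kappa(K_\gamma,u')=\kappa(K_\gamma,\Upsilon u')$ and
$\kappa(K_\gamma,K_{-2\mu})=q^{(\gamma,\mu)}$.

By Schur's lemma the elements $z_\lambda:=J_\lambda(\mathrm{id})$ form a basis
of $\cZ$, and $\Upsilon z_\lambda$ is the character of $V(\lambda)$. Hence
$\cZ$ is the polynomial algebra
\begin{equation}\label{centre}
\cZ=k[z_{w_1},\dots,z_{w_{l-1}},z_{w_l/2}].
\end{equation}

\subsection{Crystals}\label{crystals}
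We use Theorems 1--3 of Kashiwara~\cite{ka}. To match our coproduct, take his
parameter to be $1/\sqrt q$ and his $t_i$ to be $K_i^{-1}$, rescale $E_l$, and
reverse the order of tensor factors. A crystal basis of a module then consists
of a weight-graded $\cO$-lattice $L$ and a basis $B$ of $L/\fp L$ made of
weight vectors, with operators $\tilde e_i,\tilde f_i:B\to B\cup\{0\}$. The
largest $n$ with $\tilde e_i^{\,n}b\ne0$ is $\varepsilon_i(b)$, and the largest
$n$ with $\tilde f_i^{\,n}b\ne0$ is $\varphi_i(b)$.

\begin{itemize}
\item[(a)] Each $V(\lambda)$ has a crystal basis $(L(\lambda),B(\lambda))$.
Exactly one element $b_\lambda$ of $B(\lambda)$ is killed by all the
$\tilde e_i$. It has weight $\lambda$, and
$\varphi_i(b_\lambda)=\langle\lambda,\alpha_i\rangle$.
\item[(b)] The tensor product of two crystal bases is a crystal basis. One has
\[
\varepsilon_i(c\otimes d)=\varepsilon_i(d)+
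\max\bigl(0,\varepsilon_i(c)-\varphi_i(d)\bigr),
\]
and $\tilde e_i(c\otimes d)=c\otimes\tilde e_id$ whenever
$\varepsilon_i(c)\le\varphi_i(d)$.
\item[(c)] A finite dimensional module with a crystal basis is isomorphic,
together with that basis, to a direct sum of triples
$(V(\lambda),L(\lambda),B(\lambda))$.
\end{itemize}

\section{The Harish-Chandra projection at $q=\infty$}\label{limit}

In this section we prove the annihilation theorem for $\F(\cU)$ under a
condition on the degree of the highest weight.

\subsection{Intertwiners}
Fix a simple module $V=V(\nu)$, $\nu\in P^+$, with crystal basis $(L,B)$. Let
$B_0$ be the set of elements of $B$ of weight zero. For $b\in B_0$ define
$\varepsilon(b)\in P^+$ by
$\langle\varepsilon(b),\alpha_i\rangle=\varepsilon_i(b)$. Call a pair
$(\lambda,b)\in P^+\times B_0$ \emph{admissible} if
$\lambda-\varepsilon(b)\in P^+$.

By \ref{crystals}(a) and (b), the elements of $B\otimes B(\lambda)$ of weight
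$\lambda$ killed by all the $\tilde e_i$ are the $b\otimes b_\lambda$ with
$(\lambda,b)$ admissible. So the projections given by \ref{crystals}(c) form a
basis
\[
\Phi_{\lambda,b}:V\otimes V(\lambda)\longrightarrow V(\lambda),
\qquad(\lambda,b)\text{ admissible},
\]
of $\Hom_\cU(V\otimes V(\lambda),V(\lambda))$. Each of them maps
$L\otimes L(\lambda)$ into $L(\lambda)$. Its reduction
$\overline\Phi_{\lambda,b}$ modulo $\fp$ maps the connected component of
$b\otimes b_\lambda$ isomorphically onto $B(\lambda)$, and kills the other
components.

\subsection{}\label{fixed}
The following observation replaces the computation of the PRV determinant.

\begin{lem}
Let $(\lambda,b)$ be admissible, let $c\in B_0$, and put
\[
D:=\{d\in B(\lambda):\ \overline\Phi_{\lambda,b}(c\otimes d)=d\}.
\]
If $c\ne b$, then $D$ is empty. If $c=b$, then $b_\lambda\in D$, and if
moreover $\lambda=\varepsilon(b)$, then $D=\{b_\lambda\}$.
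\end{lem}

\begin{proof}
By construction $b_\lambda\in D$ if and only if $c=b$. Let $d\in D$. Then
$\varepsilon_i(c\otimes d)=\varepsilon_i(d)$, so \ref{crystals}(b) gives
\[
\varepsilon_i(c)\le\varphi_i(d)\quad\text{and}\quad
\tilde e_i(c\otimes d)=c\otimes\tilde e_id\qquad\text{for all }i.
\]
Thus $D\cup\{0\}$ is stable under the $\tilde e_i$. If $D$ is not empty, it
therefore contains $b_\lambda$, and $c=b$. If it contains another element, then
it contains some $d$ with $\tilde e_id=b_\lambda$. In that case
$\varepsilon_i(b)\le\varphi_i(d)=\langle\lambda,\alpha_i\rangle-1$, so
$\lambda\ne\varepsilon(b)$.
\end{proof}

\subsection{}
By \eqref{pw}, the $\cZ$-module $\Hom_\cU(V,\F(\cU))$ has the $k$-basis
\[
h_{\lambda,b}:v\longmapsto
J_\lambda\bigl(\Phi_{\lambda,b}(v\otimes{-})\bigr),
\qquad(\lambda,b)\text{ admissible}.
\]
Put $h_b:=h_{\varepsilon(b),b}$. Lift each $c\in B_0$ to a vector $v_c\in L$ of
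weight zero. To $h\in\Hom_\cU(V,\F(\cU))$ attach the vector
\[
\Upsilon(h):=\bigl(\Upsilon h(v_c)\bigr)_{c\in B_0}\in(\cU^o)^{B_0},
\]
and let $(\mathbf 1_b)_{b\in B_0}$ be the standard basis of $k^{B_0}$.

The operator $\Phi_{\lambda,b}(v_c\otimes{-})$ preserves $L(\lambda)_\mu$. Its
trace there lies in $\cO$, and is congruent modulo $\fp$ to the number of
elements of weight $\mu$ in $D$. Hence \eqref{pw} and Lemma~\ref{fixed} give
\begin{equation}\label{lead}
\Upsilon(h_{\lambda,b})=\sum_{\mu\le\lambda}t^\mu x_\mu,
\qquad x_\mu\in\cO^{B_0},\qquad x_\lambda\equiv\mathbf 1_b\pmod\fp,
\end{equation}
and, in the case $\lambda=\varepsilon(b)$,
\begin{equation}\label{diag}
\Upsilon(h_b)\in t^{\varepsilon(b)}
\Bigl(\mathbf 1_b+\fp[t^{-\alpha_1},\dots,t^{-\alpha_l}]^{B_0}\Bigr).
\end{equation}
Here $\fp[\,\cdots]$ denotes the polynomials with coefficients in $\fp$.

\subsection{}\label{basis}
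The next statement is the separation theorem of \cite{jl1,ba}. Leading terms
are enough to prove it.

\begin{lem}
The $h_b$, $b\in B_0$, form a basis of $\Hom_\cU(V,\F(\cU))$ over $\cZ$.
\end{lem}

\begin{proof}
For $(\lambda,b)$ admissible put
$h'_{\lambda,b}:=z_{\lambda-\varepsilon(b)}h_b$. We must show that these
elements form a $k$-basis. Since $\Upsilon z_{\lambda-\varepsilon(b)}$ is the
character of $V(\lambda-\varepsilon(b))$, the vector
$\Upsilon(h'_{\lambda,b})$ also has the form \eqref{lead}.

Call $(\rho,\mu)$ the height of $t^\mu$. In each of the families
$(h_{\lambda,b})$ and $(h'_{\lambda,b})$, the leading terms
$t^\lambda x_\lambda$ are linearly independent, because for fixed $\lambda$ the
vectors $x_\lambda$ are independent modulo $\fp$. So if $h$ is a nontrivial
linear combination of one family, then $\Upsilon(h)\ne0$, and the largest
height in $\Upsilon(h)$ is the largest $(\rho,\lambda)$ occurring in the
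combination.

Consequently, for each $n$, the $h'_{\lambda,b}$ with $(\rho,\lambda)\le n$ are
independent and lie in the span of the $h_{\lambda,b}$ with
$(\rho,\lambda)\le n$. These two finite sets have the same cardinality, so they
span the same space.
\end{proof}

\subsection{}\label{small}
We now evaluate \eqref{diag} at a highest weight.

\begin{prop}
If $\deg\Lambda^\rho(\alpha_i)\le0$ for all $i$, then
\[
\Ann_{\F(\cU)}M(\Lambda)=\F(\cU)\Ann_\cZ M(\Lambda).
\]
\end{prop}

\begin{proof}
The left side contains the right side. It is $\ad$-stable, hence a sum of
simple submodules. Let $V$ be one of them and let $h:V\to\F(\cU)$ be the
inclusion. By Lemma~\ref{basis} we can write $h=\sum_by_bh_b$ with
$y_b\in\cZ$. Since $V$ kills $v_\Lambda$,
\[
0=\Lambda(\Upsilon(h))=\sum_{b\in B_0}
\Lambda(\Upsilon y_b)\,\Lambda(\Upsilon(h_b)).
\]
By hypothesis $\Lambda(t^{-\alpha_i})=\Lambda^\rho(\alpha_i)^2$ lies in $\cO$.
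So by \eqref{diag}, $\Lambda(\Upsilon(h_b))$ is a nonzero multiple of a vector
congruent to $\mathbf 1_b$ modulo $\fp$. These vectors are linearly
independent, so $\Lambda(\Upsilon y_b)=0$ for all $b$. Thus every $y_b$ kills
$M(\Lambda)$, and $V\subset\sum_b\F(\cU)y_b$ lies in the right side.
\end{proof}

\section{Conjugation by $F_i$}\label{conj}

We now remove the hypothesis of Proposition~\ref{small}.

\subsection{A gradation}\label{grad}
Fix $i$ and write $F:=F_i$.

\begin{lem}
The powers of $F$ form an Ore set in $\cU$. The localization
$\cU[F^{-1}]\supset\cU$ is a $\Z$-graded algebra whose component of degree $n$
is $\{u:F^{-1}uF=q_i^nu\}$.
\end{lem}

\begin{proof}
Let $\mathsf L,\mathsf R$ be left and right multiplication by $F$, and put
$\mathsf D_n:=\mathsf R-q_i^n\mathsf L$. Each generator of $\cU$ is killed by a
product of distinct $\mathsf D_n$. Indeed, for $j\ne i$ and
$r=-\langle\alpha_j,\alpha_i\rangle$, the defining relations give
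\begin{gather*}
\mathsf D_{-\langle\mu,\alpha_i\rangle}K_\mu=0,\qquad
\mathsf D_0F_i=\mathsf D_0E_j=0,\qquad
\mathsf D_{2}\mathsf D_{-2}\mathsf D_0E_i=0,\\
\mathsf D_r\mathsf D_{r-2}\cdots\mathsf D_{-r}F_j=0.
\end{gather*}
The last equation is the Serre relation, factorized by the $q$-binomial
formula.

In $k[\mathsf L,\mathsf R]$, modulo a product of $d$ factors $\mathsf D_n$, the
power $\mathsf L^d$ is a multiple of $\mathsf R$, and $\mathsf R^d$ is a
multiple of $\mathsf L$. So each generator $u$ has the following property: for
every $m$, one has $F^pu\in\cU F^m$ and $uF^p\in F^m\cU$ for all large $p$.
This property passes to sums and products, which proves the Ore condition.

In $\cU[F^{-1}]$ the displayed equations say that each generator is a sum of
eigenvectors of the automorphism $\mathsf L^{-1}\mathsf R$, with eigenvalues in
$q_i^{\Z}$. The same then holds for every element.
\end{proof}

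\subsection{}\label{theta}
For $x\in k^\times$, let $\Theta_x$ be the automorphism of $\cU[F^{-1}]$ which
multiplies the component of degree $n$ by $x^n$. If $u=\sum u_n$ is the
decomposition of $u$, then $F^{-2r}uF^{2r}=\sum_nq_i^{2rn}u_n$. The scalars
$q_i^{2n}$ are distinct, so inverting a Vandermonde matrix gives
\begin{equation}\label{span}
\Theta_x(u)\in\sum_{r\ge0}k\,F^{-2r}uF^{2r}.
\end{equation}
One has $\Theta_x(K_\mu)=x^{-\langle\mu,\alpha_i\rangle}K_\mu$, and
$\Theta_x(E_j)=E_j$ for $j\ne i$. The relation
\[
F^{-1}E_iF-E_i=F^{-1}(K_i-K_i^{-1})/(q-q^{-1})
\]
determines the components of $E_i$ of nonzero degree, and gives
\begin{equation}\label{thetaE}
\Theta_x(E_i)=E_i+\frac{F^{-1}}{q-q^{-1}}
\left(\frac{x^{-2}-1}{q_i^{-2}-1}K_i-\frac{x^2-1}{q_i^2-1}K_i^{-1}\right).
\end{equation}

\begin{prop}
Let $M=M(\Lambda)$ be any Verma module. Then
\begin{enumerate}
\item $\Ann_\cU M(w.\Lambda)=\Ann_\cU M$ for all $w\in W$;
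\item $\Ann_\cU M_{|j}=\Ann_\cU M$ for $j\in\Z_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\cU^-$ is a domain, $F$ acts injectively on $M$. So $M$ embeds in
$\cU[F^{-1}]\otimes_\cU M$, and we compute in this larger module.

(i) It is enough to show that $\Ann_\cU M$ kills $M(s_i.\Lambda)$, for every
$\Lambda$ and every simple reflection $s_i$. Take
$x:=\Lambda^\rho(\alpha_i)=q_i\Lambda(K_i)$. Both terms in the bracket of
\eqref{thetaE} act on $v_\Lambda$ by $(x-x^{-1})/(q_i-q_i^{-1})$, so they
cancel. Hence, for all $j$ and $\mu$,
\[
\Theta_x(E_j)v_\Lambda=0,\qquad
\Theta_x(K_\mu)v_\Lambda=(s_i.\Lambda)(K_\mu)\,v_\Lambda .
\]
Therefore $uv_{s_i.\Lambda}\mapsto\Theta_x(u)v_\Lambda$ is a well defined
linear map on $M(s_i.\Lambda)$.

This map is injective. Indeed, let $0\ne y\in\cU^-$. By \eqref{span} the
nonzero element $\Theta_x(y)$ equals $F^{-m}y'$ with $m\ge0$ and
$0\ne y'\in\cU^-$, so it does not kill $v_\Lambda$.

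Now let $u\in\Ann_\cU M$ and $a\in\cU$. Then $ua$ kills $M$, so
$\Theta_x(ua)v_\Lambda=0$ by \eqref{span}. Injectivity gives
$uav_{s_i.\Lambda}=0$, as required.

(ii) Take $i=l$, so that $F$ is odd, and suppose that $u$ kills $M_{|j}$. Then
so does each $F^{-2r}uF^{2r}$, and by \eqref{span} so does
$FuF^{-1}=\Theta_{1/q_l}(u)$. For $m\in M_{|j+1}$ we get
$Fum=(FuF^{-1})Fm=0$, whence $um=0$.
\end{proof}

\subsection{}\label{JL}
We obtain the annihilation theorem of Joseph and Letzter~\cite{jl2}.

\begin{thm}
For every Verma module $M$ one has $\Ann_{\F(\cU)}M=\F(\cU)\Ann_\cZ M$.
\end{thm}

\begin{proof}
Let $M=M(\Lambda)$. By Proposition~\ref{theta}(i), neither side changes when
$\Lambda$ is replaced by $w.\Lambda$. The map $\deg\circ\Lambda^\rho$ is a
real-valued linear form on $Q$, so one of its $W$-conjugates is $\le0$ on all
the simple roots. Proposition~\ref{small} applies to the corresponding
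$w.\Lambda$.
\end{proof}

\section{The algebra $\bU$ and its locally finite parts}\label{super}

\subsection{Definitions}\label{defs}
We recall the objects of~\cite{la}. Let $\wU:=\cU\rtimes k\Gamma$, where
$\Gamma=\{\xi_\mu:\mu\in Q/2Q\}$ and $\xi_\mu u=(-1)^{(\mu,\nu)}u\xi_\mu$ for
$u$ of weight $\nu$. Put $\xi:=\xi_{w_l}$. The algebra $\bU$ is the subalgebra
of $\wU$ generated by the elements
\[
e_i:=\xi_{\beta_{i+1}}E_i,\qquad f_i:=\xi_{\beta_i}F_i,\qquad
k_\mu:=\xi_\mu K_\mu.
\]
This is the realization of $\cU_{-q}(\osp(1,2l))$ for which the theorem
of~\cite{la} is stated.

The superadjoint action $\bad_0$ of $\bU$ on itself, and its twisted version
$\bad_1$, are given on generators as follows. The operator $\bad_jk_\mu$ is
conjugation by $k_\mu$, and, with $k_i:=k_{\alpha_i}$,
\begin{align*}
(\bad_je_i)x&=e_ix-(-1)^{\delta_{il}(|x|+j)}k_ixk_i^{-1}e_i,\\
(\bad_jf_i)x&=\bigl(f_ix-(-1)^{\delta_{il}(|x|+j)}xf_i\bigr)k_i.
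\end{align*}
The locally finite parts for $\bad_0$ and $\bad_1$ are denoted by $\bF(\bU)$
and $\bF_\bullet(\bU)$. The respective invariants are the centre $\cZ(\bU)$ and
the anticentre $\cZ_\bullet(\bU)$. Put
\[
\cR:=\bF(\bU)+\bF_\bullet(\bU),\qquad\cA:=\cZ(\bU)+\cZ_\bullet(\bU).
\]

The action of $\cU$ on $M(\Lambda)$ extends to $\wU$ once we choose a character
$\theta$ by which $\Gamma$ acts on $v_\Lambda$. The $\bU$-Verma modules are the
restrictions to $\bU$ of these modules $M(\Lambda,\theta)$. We write
$\Lambda(k_\mu):=\theta(\xi_\mu)\Lambda(K_\mu)$. The group $\Gamma$ acts by
signs on each weight space, and the two $\Z_2$-components are the eigenspaces
of $\xi$.

\subsection{The sign twist}\label{twist}
Grade $\cU=\bigoplus\cU^\delta$ by $Q/2Q$, giving $E_i,F_i,K_\mu$ the degrees
$0,\alpha_i,\mu$. By \eqref{ad} each $\cU^\delta$ is $\ad$-stable. For
$\lambda\in P^+$ the element $K_{-2\lambda}$ has degree $0$ or $w_l$. Hence
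by~\ref{PW}
\[
\F(\cU)=N_0\oplus N_1,\quad\cZ=\cZ_0\oplus\cZ_1,\qquad\text{where }
N_j:=\F(\cU)\cap\cU^{jw_l},\quad\cZ_j:=\cZ\cap N_j.
\]

Let $\eta:Q\to Q$ be the linear map with $\eta(\alpha_i)=\beta_{i+1}$. Define a
linear map $\psi$ by
\[
\psi(u):=\xi_{\eta(\nu)}\,u\,\xi_\delta\qquad
\text{for $u\in\cU^\delta$ of weight $\nu$}.
\]
It sends $E_i,F_i,K_\mu$ to $e_i,\pm f_i,k_\mu$, and it is multiplicative up to
sign on homogeneous elements. So it is a bijection from $\cU$ onto $\bU$. Up to
signs it is the Zhang transformation of~\cite{la}.

\begin{lem}
One has $\bF(\bU)=\psi(N_0)$, $\bF_\bullet(\bU)=\psi(N_1)$, $\cZ(\bU)=\cZ_0$
and $\cZ_\bullet(\bU)=\cZ_1\xi$.
\end{lem}

\begin{proof}
Let $u\in\cU^\delta$ have weight $\nu$. Put $\gamma:=\eta(\nu)+\delta$ and
$x:=\xi_\gamma u=\pm\psi(u)$. Moving the elements of $\Gamma$ to the left, we
find
\begin{align*}
e_ix&=(-1)^{(\gamma,\alpha_i)}\xi_{\gamma+\beta_{i+1}}E_iu,&
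k_ixk_i^{-1}e_i&=(-1)^{(\nu,\beta_i)}\xi_{\gamma+\beta_{i+1}}K_iuK_i^{-1}E_i,\\
f_ix&=(-1)^{(\gamma,\alpha_i)}\xi_{\gamma+\beta_i}F_iu,&
xf_i&=(-1)^{(\nu,\beta_i)}\xi_{\gamma+\beta_i}uF_i.
\end{align*}
Moreover $(\eta(\nu),\alpha_i)+(\nu,\beta_i)=\delta_{il}(\nu,w_l)$. Indeed both
sides are linear in $\nu$, and for $\nu=\alpha_m$ the left side is
$(\beta_m,\beta_i)-(\beta_{m+1},\beta_{i+1})=\delta_{il}\delta_{ml}$. Since
$\delta_{il}=(w_l,\alpha_i)$, it follows that
\begin{align*}
(\bad_je_i)\psi(u)&=\pm\psi\bigl(E_iu-\sigma_iK_iuK_i^{-1}E_i\bigr),\\
(\bad_jf_i)\psi(u)&=\pm\psi\bigl((F_iu-\sigma_iuF_i)K_i\bigr),
\qquad\text{where }\sigma_i:=(-1)^{(\delta+jw_l,\alpha_i)}.
\end{align*}
Also $(\bad_jk_\mu)\psi(u)=(-q)^{(\mu,\nu)}\psi(u)$. So every $\bad_j$-stable
subspace is graded by weights. Each $\psi(\cU^\delta)$ is stable, and we treat
these summands one at a time.

Suppose that $\delta=jw_l$ in $Q/2Q$. Then all $\sigma_i$ equal $1$. Comparing
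with \eqref{ad}, we see that $\psi$ matches the $\ad$-stable subspaces of
$\cU^\delta$ with the $\bad_j$-stable subspaces of $\psi(\cU^\delta)$, and
invariants with invariants.

Suppose that $\delta\ne jw_l$. The lattice $Q$ is unimodular and spanned by the
$\alpha_i$, so some $\sigma_i$ equals $-1$. By Lemma~\ref{grad}, conjugation by
$F_i$ does not have the eigenvalue $-1$. Hence $\bad_jf_i$ is injective on
$\psi(\cU^\delta)$. As it lowers weights by $\alpha_i$, this summand contains
no nonzero finite dimensional stable subspace.
\end{proof}

In particular $\cR=\bF(\bU)\oplus\bF_\bullet(\bU)=\psi(\F(\cU))$, and
$\cA=\cZ_0\oplus\cZ_1\xi$ is a commutative algebra.

\section{The annihilation theorem}\label{last}

\subsection{}\label{main}
We can now prove the main theorem of~\cite{la}.

\begin{thm}
Let $M=M(\Lambda,\theta)$ be any $\bU$-Verma module, and let
$\cR=\bF(\bU)\oplus\bF_\bullet(\bU)$ and $\cA=\cZ(\bU)\oplus\cZ_\bullet(\bU)$.
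Then
\begin{enumerate}
\item $\Ann_\cR M_{|j}=\cR\Ann_\cA M_{|j}$ for $j\in\Z_2$;
\item $\Ann_\cR M=\cR\Ann_\cA M$;
\item $\Ann_\cR M=\cR\Ann_{\cZ(\bU)}M$ if and only if
$\Lambda(k_{\beta_i})\ne\pm\sqrt{-1}\,q^{-(\rho,\beta_i)}$ for all
$1\le i\le l$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\fm:=\Ann_\cZ M$, a maximal ideal of $\cZ$, and $I_j:=\Ann_\cA M_{|j}$.

(i) For $s=\pm1$ define a linear map $\psi_s$ on $\F(\cU)$ by
\[
\psi_s(u):=\xi_{\eta(\nu)}\,u\,(s\xi)^n\qquad
\text{for $u\in N_n$ of weight $\nu$, $n=0,1$}.
\]
By Lemma~\ref{twist} it is a bijection onto $\cR$ and maps $\cZ$ onto $\cA$.
Since $\xi$ commutes with $\cZ$,
\begin{equation}\label{mult}
\psi_s(uz)=\psi_s(u)\psi_s(z)\qquad(u\in\F(\cU),\ z\in\cZ).
\end{equation}
Let $s$ be the eigenvalue of $\xi$ on $M_{|j}$, and let $m\in M_{|j}$ be a
weight vector. If $u=\sum u_\nu$ is the weight decomposition of $u\in\F(\cU)$,
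then $\psi_s(u)m=\sum\pm u_\nu m$, and the terms have distinct weights. So
$\psi_s(u)$ kills $M_{|j}$ exactly when $u$ does. By
Proposition~\ref{theta}(ii), this means that $u$ kills $M$. Thus
$I_j=\psi_s(\fm)$, and Theorem~\ref{JL} and \eqref{mult} give
\[
\Ann_\cR M_{|j}=\psi_s\bigl(\F(\cU)\fm\bigr)=\cR I_j.
\]

(ii) By (i) it suffices to show that $\cR I_0\cap\cR I_1\subset\cR(I_0\cap
I_1)$. This is clear if $I_0=I_1$. Otherwise $I_0$ and $I_1$ are distinct
maximal ideals of $\cA$, so $1=a_0+a_1$ with $a_j\in I_j$. For
$x\in\cR I_0\cap\cR I_1$ we then have
\[
x=xa_0+xa_1\in\cR I_1I_0+\cR I_0I_1\subset\cR(I_0\cap I_1).
\]

(iii) Let $\fn:=\Ann_{\cZ(\bU)}M$, an ideal of codimension one in
$\cZ(\bU)=\cZ_0$, and let $z:=z_{w_l/2}$. Among the generators in
\eqref{centre}, $z$ lies in $\cZ_1$ and the others lie in $\cZ_0$. So
$\cZ_1=z\cZ_0$, and
\[
\cA=k\oplus kz\xi\oplus\cA\fn .
\]
The spin module $V(w_l/2)$ has character
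$\prod_i(t^{\beta_i/2}+t^{-\beta_i/2})$. Hence $z$ acts on $M$ by the scalar
\[
\zeta=\prod_{i=1}^l\bigl(\Lambda^\rho(\beta_i)+\Lambda^\rho(\beta_i)^{-1}\bigr).
\]
Since $\Lambda(k_{\beta_i})=\pm\Lambda(K_{\beta_i})$, the condition in (iii)
says exactly that $\zeta\ne0$.

Suppose that $\zeta\ne0$. For $a,b\in k$ the element $a+bz\xi$ acts on the two
components of $M$ by $a\pm b\zeta$, so it kills $M$ only if $a=b=0$. Thus
$\Ann_\cA M=\cA\fn$, and (ii) gives $\Ann_\cR M=\cR\fn$.

Suppose that $\zeta=0$. Then $z\xi=\psi_1(z)$ kills $M$, and we claim that it
does not lie in $\cR\fn=\psi_1(\F(\cU)\fn)$. Otherwise $z\in\F(\cU)\fn$. The
projection of $\F(\cU)$ onto its trivial isotypic component $\cZ$ is
$\cZ$-linear, so we would have $z\in\cZ\fn=\fn\oplus z\fn$. This forces
$1\in\fn$, a contradiction.
\end{proof}

\end{document}
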